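\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{A perturbation theory for eventual positivity\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known perturbation theorems for eventually positive semigroups rest on an isolated leading eigenvalue. We prove a theorem that makes no spectral assumption. Suppose that, from some time on, a semigroup has a positive kernel which obeys pointwise bounds and a Harnack inequality. Then every nearby real semigroup has a strictly positive kernel in a space-time cone $d(x,y)\le vt$, and the two kernels agree there up to a factor $e^{\pm\eps t}$. The perturbation may have any sign and may be non-local, non-symmetric or of higher order. The linear shape of the cone is optimal. We deduce local eventual positivity for equations with variable coefficients on $\R^n$ and a dimension-free stability theorem for matrix semigroups. We also characterise the symmetric periodic elliptic operators, of any order, whose local eventual positivity survives small perturbations.
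\end{abstract}

\section{Introduction}

A semigroup is \emph{eventually positive} if its orbits with positive initial values are positive at all large times. The general theory of this property is due to Daners, Gl\"uck and Kennedy \cite{DGK1,DGK2}. Its perturbation theory was begun by Daners and Gl\"uck \cite{DG}, who showed that large positive perturbations destroy it and gave conditions under which small positive ones do not. Arora and Mui \cite{AM} have since admitted perturbations that are unbounded or have no sign.

These theorems follow an isolated leading eigenvalue and its eigenvector through the perturbation. The admissible perturbations therefore depend on the spectral gap, and nothing is obtained when there is no gap, which is the usual situation on an unbounded domain. There one expects \emph{local} eventual positivity. This is known for the biharmonic heat equation on $\R^n$ and on cylinders, by methods that use translation invariance \cite{GG,FGG,DGM}. Arora's abstract theory of the local property \cite{Ar} presupposes a leading eigenvalue, and Gl\"uck \cite[Section~5]{Gl} poses as an open problem the development of a theory without one.

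In this paper we give a perturbation theory that needs no eigenvalue. Let $Q_t(x,y)$ be the kernel of a semigroup on a metric measure space. Assume that for $t\in[1,2]$ it is strictly positive, decays exponentially and satisfies the Harnack inequality $Q_{2t}\ge cQ_t$. Our main result, Theorem~\ref{thm:main}, says that for each $\eps>0$ the kernel $P_t$ of every sufficiently close real semigroup satisfies
\begin{equation}\label{eq:main}
 e^{-\eps t}Q_t(x,y)\le P_t(x,y)\le e^{\eps t}Q_t(x,y)
 \qquad\text{for $t\ge2$ and $d(x,y)\le t/\eps$.}
\end{equation}
Closeness is required only for $t\in[1,2]$. Neither semigroup has to be self-adjoint, analytic or Markovian. There are three main consequences.
\begin{itemize}
\item Diffusions on $\R^n$ and on graphs stay locally eventually positive under all small, exponentially localised real perturbations. For finite graphs the admissible size does not depend on the number of vertices (Theorem~\ref{thm:bounded} and Corollary~\ref{cor:graph}).
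\item A symmetric periodic elliptic operator of any order has stable local eventual positivity if and only if its lowest band has a unique, simple and non-degenerate minimum at quasi-momentum zero, with a strictly positive eigenfunction (Theorem~\ref{thm:periodic}). This takes the place of the Perron--Frobenius conditions in \cite{DGK1,DGK2}.
\item If an elliptic term of order $2m$ and size $h^{2m-2}$ is added to a second order operator, both with variable coefficients, then the kernel is positive for $t\ge Ch(h+|x-y|)$ (Theorem~\ref{thm:singular}).
\end{itemize}
To our knowledge, earlier lower bounds for higher order kernels with variable coefficients only reach a parabolic neighbourhood of the diagonal \cite{Da,ER}. For translation invariant kernels of changing sign, Fourier methods give local limit theorems; see for instance \cite{RS}.

The Dyson--Phillips series does not yield \eqref{eq:main}, because its error terms eventually exceed the kernel. Our proof starts from the observation that a small negative jump of length $r$ is dominated by $r$ short positive jumps. These take more time. For a resolvent, where time has been summed out, this does no harm; a related effect underlies the maximum principle of de Figueiredo and Mitidieri for non-cooperative systems \cite{FM}. At a fixed time the deficit has to be recovered from steps in which the process idles. The Harnack inequality provides such steps, and an expansion whose coefficients are values of Krawtchouk polynomials does the accounting.

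Section~\ref{sec:neg} shows what cannot be expected. Section~\ref{sec:powers} contains the core of the argument, which concerns powers of a single operator, and Section~\ref{sec:sg} treats semigroups. The appendix proves the coefficient estimate. Our results answer the problem in \cite{Gl} for semigroups that are diffusive at some scale. They do not cover the bi-Laplacian on $\R^n$, whose local eventual positivity turns out to be unstable.

\paragraph*{Preliminaries}
Throughout, $(X,d)$ is a separable metric space with a Borel measure $\mu$, and $\Lambda\ge1$ is a constant such that the following hold.
\begin{enumerate}[(X1)]
\item For $x,y\in X$ and $N\in\N$ there are points $x=x_0,\dots,x_N=y$ with $d(x_{j-1},x_j)\le1+d(x,y)/N$.
\item Closed balls of radius $1$ have measure at least $1/\Lambda$, and $\int e^{-\Lambda d(x,y)}\,d\mu(y)\le\Lambda$ for all $x$.
\end{enumerate}
Examples are $\R^n$ and connected graphs of bounded degree. Inequalities between functions are meant almost everywhere. A \emph{kernel} is a real measurable function $P$ on $X\times X$ with
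\[
 \|P\|:=\max\Bigl\{\|P\|_\infty,\ \operatorname*{ess\,sup}_x\int|P(x,y)|\,d\mu(y)\Bigr\}<\infty .
\]
We identify $P$ with its integral operator, so products and powers of kernels are compositions. The norm is submultiplicative, and $\|Pf\|_\infty\le\|P\|\|f\|_r$ for $1\le r\le\infty$. A \emph{kernel semigroup} is a family of kernels $(P_t)_{t\ge1}$ with $P_sP_t=P_{s+t}$.

We measure perturbations with Davies' exponential weights. For a bounded operator $B$ on $L^2(X)$ and $M>0$, let $\|B\|_M\in[0,\infty]$ be the least constant with
\[
 \|e^{\psi}Be^{-\psi}f\|_r\le\|B\|_M\|f\|_r\qquad(r\in\{1,\infty\},\ f\in L^1\cap L^\infty)
\]
for all bounded $M$-Lipschitz functions $\psi\colon X\to\R$. Multiplication by $V$ has norm $\|V\|_\infty$. The translation $\tau_a$ by $a\in\R^n$ has norm at most $e^{M|a|}$. For an integral operator with kernel $b$, the norm is at most the supremum of the row and column integrals of $e^{Md}|b|$.

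A differential operator of order $2m$ is called \emph{elliptic} if its principal symbol is at least $c|\xi|^{2m}$, as it is for $-\Delta$ and $\Delta^2$.

\paragraph*{Notions of eventual positivity}
\begin{definition}
A kernel semigroup $(P_t)$ is called
\begin{enumerate}[(a)]
\item \emph{weakly locally eventually positive} if, for all $0\le f,g\in L^2$ with bounded support, $\langle P_tf,g\rangle\ge0$ for all large $t$;
\item \emph{locally eventually positive} if, for each $r\in[1,\infty]$, each non-zero $0\le f\in L^r$ and each ball, $P_tf>0$ on that ball for all large $t$;
\item \emph{positive in a cone} of speed $v>0$ if there are real numbers $a<b$ such that, for all large $t$, we have $P_t\ge e^{-at}$ on $\{d\le vt\}$ and $\|P_t^-\|\le e^{-bt}$.
\end{enumerate}
\end{definition}
Clearly (b) implies (a). Also, (c) implies (b). Indeed, choose a ball $B_0$ with $\int_{B_0}f>0$. For large $t$ we then have $P_tf\ge e^{-at}\int_{B_0}f-e^{-bt}\|f\|_r>0$ within distance $vt/2$ of $B_0$.

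\section{Losing eventual positivity under small perturbations}\label{sec:neg}

\subsection{Global positivity}
Without a spectral gap, positivity on the whole space is lost at once, and a cone is the most that can survive.

\begin{example}\label{ex:cone}
On $\R$ consider the generators $\partial^2-\eta(\tau_1+\tau_{-1})$, where $\eta>0$ is arbitrary, and $\partial^2-\partial^4$. Their semigroups are convolutions with even functions $k_t$ such that
\[
 \int k_t(x)\cosh(\zeta x)\,dx=e^{t\omega(\zeta)},
\]
where $\omega(\zeta)=\zeta^2-2\eta\cosh\zeta$ and $\omega(\zeta)=\zeta^2-\zeta^4$, respectively. Fix $\zeta>0$ with $\omega(\zeta)<\omega(0)$. Shifting the contour in the Fourier integral gives $|k_t(x)|\le e^{Ct-(\zeta+1)|x|}$ for $t\ge1$. So there is $R$ with $\int_{|x|>Rt}|k_t(x)|\cosh(\zeta x)\,dx\le e^{t\omega(\zeta)}$ for $t\ge1$. If $k_t\ge0$ on $[-Rt,Rt]$, then $\cosh\ge1$ implies $e^{t\omega(0)}\le3e^{t\omega(\zeta)}$. Hence $k_t$ takes negative values in $[-Rt,Rt]$ for all large $t$.
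\end{example}

\subsection{Local positivity}
The local property can be unstable too. By a \emph{periodic operator} we mean a self-adjoint elliptic differential operator $L$ on $L^2(\R^n)$, of order $2m\ge2$, with real, smooth, $\Z^n$-periodic coefficients. For $z\in\mathbb C^n$ let $L(z)=e^{-iz\cdot x}Le^{iz\cdot x}$, acting on the torus $\T^n=\R^n/\Z^n$. For real $\xi$ let $\lambda(\xi)$ be the lowest eigenvalue of $L(\xi)$. We refer to \cite{Ku} for Floquet theory, and we consider two conditions.
\begin{enumerate}[(P1)]
\item There is $c>0$ with $\lambda(\xi)\ge\lambda(0)+c|\xi|^2$ for all $\xi\in[-\pi,\pi]^n$.
\item The eigenvalue $\lambda(0)$ of $L(0)$ is simple and has an eigenfunction $\phi$ with $\min\phi>0$.
\end{enumerate}

\begin{theorem}\label{thm:necessary}
Let $L$ be a periodic operator and $M,\eta>0$. Suppose that $-L+B$ generates a weakly locally eventually positive semigroup for every real $B$ with $\|B\|_M\le\eta$. Then \textup{(P1)} and \textup{(P2)} hold.
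\end{theorem}

As in \cite[Theorem~2.3]{DG}, the proof uses perturbations of low rank, here in each period cell.

\begin{proof}
Put $\Omega=[0,1)^n$. Let $F$ be an operator on $L^2(\Omega)$ with a real symmetric bounded kernel, and let $\tilde F$ act as $F$ on each cell $\Omega+l$, $l\in\Z^n$. Fix $s>0$ so small that the assumption applies to
\[
 H=L+\tilde F+s'\sum_{j=1}^n(\tau_{e_j}+\tau_{-e_j})
\]
whenever $s'\in\{0,s\}$ and the kernel of $F$ is bounded by $s$. We consider only such $F$. The Floquet transform decomposes $H$ into the operators $H_\xi=e^{i\xi\cdot x}L(\xi)e^{-i\xi\cdot x}+F+2s'\sum_j\cos\xi_j$ on $L^2(\Omega)$. They depend continuously on $\xi\in\R^n/2\pi\Z^n$ in the norm resolvent sense. For $f,g\in L^2(\Omega)$,
\begin{equation}\label{eq:floquet}
 \langle e^{-tH}f,\tau_lg\rangle=(2\pi)^{-n}\int e^{i\xi\cdot l}\langle e^{-tH_\xi}f,g\rangle\,d\xi .
\end{equation}

\emph{Step 1: $\min\sigma(H_\xi)$ is smallest at $\xi=0$.} Otherwise there are $\xi_0$ and $b_1,b_2$ with $\min\sigma(H_{\xi_0})<b_1<b_2<\min\sigma(H_0)$ and $b_1\notin\sigma(H_{\xi_0})$. Choose $f\ge0$ not orthogonal to the lowest eigenspace of $H_{\xi_0}$, and put $w_t(\xi)=\langle e^{-tH_\xi}f,f\rangle\ge0$. Then $w_t\ge ce^{-b_1t}$ near $\xi_0$ and $w_t\le\|f\|^2e^{-b_2t}$ near $0$. So any weak limit point $\omega$ of the probability measures $w_t\,d\xi/\int w_t$, as $t\to\infty$, vanishes near $0$. By \eqref{eq:floquet} its Fourier coefficients are non-negative. Take a smooth even $\chi\ge0$, $\chi\neq0$, with small support around $0$. Parseval's identity gives $\int\chi*\chi\,d\omega>0$, a contradiction.

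Let $\lambda_F(\xi)$ denote $\min\sigma(H_\xi)$ for $s'=0$. Step~1 with $s'=s$ shows that
\begin{equation}\label{eq:band}
 \lambda_F(\xi)\ge\lambda_F(0)+2s\sum_j(1-\cos\xi_j).
\end{equation}
For $F=0$ this gives (P1).

\emph{Step 2: if $\lambda_F(0)$ is a simple eigenvalue of $L(0)+F$, then its real normalised eigenfunction $v$ does not change sign.} Take $s'=0$. By \eqref{eq:band} the measures $e^{-t\lambda_F}d\xi/\int e^{-t\lambda_F}$ concentrate at $0$, and the higher bands stay above $\lambda_F(0)$ by a fixed amount. Hence \eqref{eq:floquet} yields
\[
 (2\pi)^n\langle e^{-tH}f,g\rangle\Big/\int e^{-t\lambda_F}\,d\xi\ \longrightarrow\ \langle f,v\rangle\langle v,g\rangle .
\]
The limit is non-negative for all $f,g\ge0$, which proves the claim.

\emph{Step 3.} Let $\phi$ be any real normalised eigenfunction of $L(0)$ for $\lambda(0)$. Put $F_0=-s_0\,\phi\otimes\phi$ with $s_0=s/(2\|\phi\|_\infty^2)$. The lowest eigenvalue of $L(0)+F_0$ is $\lambda(0)-s_0$, and it is simple. By Step~2 we may thus assume $\phi\ge0$. For small $a>0$ let $v=\phi-a$ and $w=(L(0)+F_0-\lambda(0)+s_0)v$, so that $\|w\|_\infty=O(a)$. The operator
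\[
 F_1=-\frac{w\otimes v+v\otimes w}{\|v\|^2}+\frac{\langle w,v\rangle}{\|v\|^4}\,v\otimes v
\]
has a kernel of size $O(a)$ and satisfies $F_1v=-w$. So $v$ is an eigenfunction of $L(0)+F_0+F_1$ for $\lambda(0)-s_0$, and for small $a$ this is the lowest eigenvalue and is simple. Step~2 gives $\phi\ge a$. Thus no real eigenfunction for $\lambda(0)$ has a zero. This forces the eigenspace to be one-dimensional, and (P2) follows.
\end{proof}

For $L=\Delta^2$ we have $\lambda(\xi)=|\xi|^4$ on $[-\pi,\pi]^n$, so (P1) fails. The local eventual positivity found in \cite{GG} is therefore destroyed by arbitrarily small perturbations.

\section{Perturbation theorems for powers}\label{sec:powers}

\subsection{An algebraic result}
Let $\mathcal A$ be a real Banach lattice algebra, that is, a Banach lattice and Banach algebra in which products of positive elements are positive. We assume that it has a positive unit $I$ of norm $1$. Recall that $|FG|\le|F||G|$. The regular operators on a Dedekind complete Banach lattice are one example. The kernels on $X$, with a unit adjoined, are another. We write
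\[
 F\le G+[r]\qquad\text{if}\qquad\|(F-G)^+\|\le r,
\]
that is, if $F\le G+E$ for some $E\ge0$ of norm at most $r$.

\begin{theorem}\label{thm:algebra}
Let $\Gamma\ge1$, $\alpha\in(0,\frac12]$ and $C\colon(0,1)\to[1,\infty)$ be given. Let $0\le Q\in\mathcal A$ satisfy
\begin{equation}\label{eq:Q}
 \|Q\|\le\Gamma,\qquad Q^2\ge2\alpha Q,\qquad Q^2\le C(s)Q+[s]\quad\text{for all }s\in(0,1).
\end{equation}
For each $\eps\in(0,1)$ there is $\eta>0$, depending only on $\eps$, $\Gamma$, $\alpha$ and $C$, with the following property. If $P\in\mathcal A$ and
\begin{equation}\label{eq:close}
 |P-Q|\le\sum_{j\ge1}\eta^jQ^j,
\end{equation}
then for all $N\in\N$
\[
 e^{-\eps N}Q^{2N}\le P^{2N}+[\eps^N]\qquad\text{and}\qquad P^{2N}\le e^{\eps N}Q^{2N}+[\eps^N].
\]
\end{theorem}

Note that $P$ need not be positive and need not commute with $Q$. We prepare the proof with two lemmas. For $0<a\le1/(4\Gamma)$ put
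\[
 Y_a=\sum_{j\ge1}a^jQ^j,\qquad U_a=e^a(I-aQ)^{-1}.
\]
Both increase with $a$, and $U_a\ge I$ and $\|U_a\|\le2$. Comparing coefficients gives $Y_a+Y_b\le Y_{a+b}$ and $U_aU_b\le U_{a+b}$. We also put
\[
 G_0=P,\quad G_1=P^2-\alpha P,\qquad H_0=Q,\quad H_1=Q^2-\alpha Q .
\]
By \eqref{eq:Q} we have $H_l\ge\alpha Q$ for $l=0,1$. The first lemma shows that one factor of the resolvent repairs the signs of $G_0$ and $G_1$.

\begin{lemma}\label{lem:resolvent}
Let $0<\theta\le1/(30\Gamma)$ and $5\sqrt\eta\le\alpha\theta/4$, and assume \eqref{eq:close}. Then $J=(I-\theta P)^{-1}$ exists, and
\[
 (1-\theta)H_l\le G_lJ\le H_lU_{4\theta}\qquad(l=0,1).
\]
Moreover, $|P|\le QU_\eta$ and $I+2\theta|P-\alpha I|\le U_{3\theta}$.
\end{lemma}

\begin{proof}
We have $|P^2-Q^2|\le2QY_\eta+Y_\eta^2\le2Y_{\sqrt\eta}+Y_{2\eta}$. Therefore
\begin{equation}\label{eq:GH}
 |G_l-H_l|\le Y_{5\sqrt\eta}\le Y_{\alpha\theta/4}\le\alpha Y_{\theta/4}\qquad(l=0,1).
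\end{equation}
Put $S=\theta Q/2$ and $D=S-Y_{\theta/4}=S-\sum_{j\ge1}2^{-j}S^j$. The point of this choice is that
\[
 D(I-S)^{-1}=\sum_{k\ge1}2^{-k}S^k\ge0 .
\]
Since $\theta P-S\ge S-\theta Y_\eta\ge D$, the element $Z=(\theta P-S)(I-S)^{-1}$ is positive. From $\|P\|\le2\Gamma$ we get $\|Z\|<1$. As $I-\theta P=(I-Z)(I-S)$, it follows that $J=(I-S)^{-1}(I-Z)^{-1}$. By \eqref{eq:GH} and $\theta H_l\ge\alpha S$ we have $G_l\ge(1-\theta)H_l+\alpha D$. Hence $G_l(I-S)^{-1}\ge(1-\theta)H_l$. Multiplying by $(I-Z)^{-1}\ge I$ gives the lower bound.

For the upper bounds, note that $\eta\le\theta$ and $e^\eta\le3/2$. Comparing coefficients gives $|P|\le Q+Y_\eta\le QU_\eta$ and
\[
 I+2\theta|P-\alpha I|\le(1+\theta)I+2\theta QU_\eta\le U_{3\theta}.
\]
Next,
\[
 |J|\le(I-\theta QU_\eta)^{-1}=(I-\eta Q)\bigl(I-(\eta+\theta e^\eta)Q\bigr)^{-1}\le U_{3\theta}.
\]
Finally, $Y_{\alpha\theta/4}\le\theta H_l(I-\theta Q)^{-1}$, so \eqref{eq:GH} gives $|G_l|\le H_lU_\theta$. Thus $G_lJ\le H_lU_{4\theta}$.
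\end{proof}

The second lemma concerns $Q$ alone. It turns the last condition in \eqref{eq:Q} into estimates with exponentially small errors.

\begin{lemma}\label{lem:words}
Let $r\in(0,1)$, and put $s=(r/2\Gamma)^2$, $C=C(s)$ and $\gamma=\alpha/(4C)$.
\begin{enumerate}[\upshape(a)]
\item For all $N$ we have $(Q^2-\frac\alpha2Q)^N\le e^{-\gamma N}Q^{2N}+[r^N]$.
\item For each $\sigma>0$ there is $a\in(0,1/(4\Gamma)]$, depending only on $\sigma$, $r$, $\Gamma$ and $C$, such that $Q^{2N}U_a^N\le e^{\sigma N}Q^{2N}+[(3r)^N]$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q^2=D_1+D_2$ with $D_1=Q^2\wedge CQ$ and $D_2=(Q^2-CQ)^+$. Then $\|D_1\|\le\Gamma^2$ and $\|D_2\|\le s$. Expand $Q^{2N}=(D_1+D_2)^N$ into $2^N$ positive words. Call a word \emph{good} if it contains $D_1$ at least $N/2$ times. The sum $R_N$ of the other words has norm at most $2^N\Gamma^Ns^{N/2}=r^N$.

(a) Since $Q\ge D_1/C$, we have $0\le Q^2-\frac\alpha2Q\le(1-2\gamma)D_1+D_2$. In the $N$-th power of the right-hand side, each good word has a coefficient of at most $(1-2\gamma)^{N/2}\le e^{-\gamma N}$.

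(b) Let $0\le k\le N/4$. For each $k$-element subset of $\{1,\dots,N\}$, form the product of $N$ factors that has $D_1$ in these positions and $Q^2$ in the others. Each such product is at most $C^kQ^{2N-k}$. In their sum, every good word occurs at least $\binom{\lceil N/2\rceil}{k}\ge4^{-k}\binom Nk$ times. Hence $Q^{2N}\le(4C)^kQ^{2N-k}+R_N$, and so
\[
 Q^{2N+k}\le(4C)^kQ^{2N}+R_NQ^k\qquad(0\le k\le N/4).
\]
Now use $U_a^N=e^{aN}\sum_{k\ge0}\binom{N+k-1}{k}a^kQ^k$ with $4Ca<1$. The terms with $k\le N/4$ contribute at most
\[
 e^{aN}(1-4Ca)^{-N}Q^{2N}+R_NU_a^N
\]
to $Q^{2N}U_a^N$, and $\|R_NU_a^N\|\le(2r)^N$. Since $\binom{N+k-1}{k}\le2^{N+k}$, the other terms have total norm at most $2(2e^a\Gamma^2)^N(2a\Gamma)^{N/4}$. If $a$ is small, this is at most $r^N$ for all $N$, and $e^a(1-4Ca)^{-1}\le e^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
We choose the constants in the following order. Put $r=\eps/20$ and take $\gamma$ from Lemma~\ref{lem:words}. Put $\beta=\gamma/4$ and $\sigma=\min\{\gamma/4,\eps/2\}$, and take $a$ from part (b) of that lemma. Choose $0<\theta\le\min\{a/7,\ 1/(30\Gamma),\ \beta^2/10\}$ so small that
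\[
 b:=(1-\theta)^2(1-5\theta/\beta^2)\ge e^{-\sigma}.
\]
Finally, let $5\sqrt\eta\le\alpha\theta/4$.

The upper bound follows at once from $P^{2N}\le|P|^{2N}\le Q^{2N}U_{2\eta}^N$ and Lemma~\ref{lem:words}(b).

For the lower bound put $W=P-\alpha I$, and define numbers $c_j$ by
\[
 (\alpha+w)^N(1-\theta\alpha-\theta w)^N=\sum_{j=0}^{2N}c_jw^j .
\]
Since $P$, $J$ and $W$ commute,
\begin{equation}\label{eq:expansion}
 P^{2N}=(PJ)^N\bigl(P(I-\theta P)\bigr)^N=\sum_{j=0}^{2N}c_j(PJ)^NW^j=\Sigma_1+\Sigma_2,
\end{equation}
where $\Sigma_1$ collects the terms with $j\le(1-\beta)N$. We shall estimate both parts with the help of the positive element
\[
 T:=2^{-(1-\beta)N}(\alpha H_0+2H_1)^N=2^{\beta N}\bigl(Q^2-\tfrac\alpha2Q\bigr)^N .
\]

For $j\le N$ we have $(PJ)^NW^j=(G_0J)^{N-j}(G_1J)^j$. By Lemma~\ref{lem:resolvent} and Proposition~\ref{prop:coefficients} in the appendix,
\[
 \Sigma_1\ge b^N\sum_{j\le(1-\beta)N}\binom Nj(\alpha H_0)^{N-j}H_1^j\ge b^N(Q^{2N}-T).
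\]
In the last step we used that the sum over all $j\le N$ equals $(\alpha H_0+H_1)^N=Q^{2N}$, and that $1\le2^{j-(1-\beta)N}$ for the omitted $j$.

Next, $|c_j|\le\sum_{l+k=j}\binom Nl\alpha^{N-l}\binom Nk\theta^k$. For $l\le N$, Lemma~\ref{lem:resolvent} gives
\[
 |(PJ)^NW^{l+k}|\le H_0^{N-l}H_1^lU_{4\theta}^N|W|^k .
\]
We again insert the factor $2^{l+k-(1-\beta)N}\ge1$ and then sum over all $0\le l,k\le N$. This yields
\[
 |\Sigma_2|\le TU_{4\theta}^N(I+2\theta|W|)^N\le TU_a^N .
\]
Hence $P^{2N}\ge e^{-\sigma N}Q^{2N}-2TU_a^N$. The two parts of Lemma~\ref{lem:words}, together with $2^\beta e^{\sigma-\gamma}\le e^{-\gamma/2}$, show that
\[
 2TU_a^N\le2e^{-\gamma N/2}Q^{2N}+\bigl[2\cdot2^N\bigl((3r)^N+(2r)^N\bigr)\bigr].
\]
The error is at most $(20r)^N=\eps^N$. Since $\sigma<\min\{\gamma/2,\eps\}$, there is $N_0$ with $e^{-\sigma N}-2e^{-\gamma N/2}\ge e^{-\eps N}$ for $N\ge N_0$. This proves the lower bound for $N\ge N_0$. To cover $N<N_0$, we decrease $\eta$ until $\|P^{2N}-Q^{2N}\|\le\eps^N$ for these finitely many $N$.
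\end{proof}

\subsection{A result for kernels}
We call a kernel $Q$ \emph{admissible} if there are a constant $K\ge1$ and a decreasing function $c\colon[0,\infty)\to(0,1]$ such that
\begin{equation}\label{eq:admissible}
 c(d(x,y))\le Q(x,y)\le Ke^{-3\Lambda d(x,y)}\qquad\text{and}\qquad Q^2\ge Q/K .
\end{equation}
We refer to $(\Lambda,K,c)$ as the \emph{data}.

\begin{theorem}\label{thm:kernel}
Let $Q$ be admissible and $\eps\in(0,1)$. There are $M>0$ and $\kappa\in(0,1)$, depending only on $\eps$ and the data, such that every kernel $P$ with $|P-Q|\le e^{-M(1+d)}$ has the following properties for all $N\in\N$.
\begin{enumerate}[\upshape(a)]
\item On $\{d\le N/\eps\}$ we have $e^{-\eps N}Q^{2N}\le P^{2N}\le e^{\eps N}Q^{2N}$ and $P^{2N}\ge\kappa^N$.
\item We have $\|(P^{2N})^-\|\le(\kappa/2)^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (X2) and the triangle inequality, $\|Q\|\le K\Lambda$ and $Q^2\le K^2\Lambda e^{-2\Lambda d}$. For $C=K^2\Lambda/c(R)$ the kernel $(Q^2-CQ)^+$ vanishes on $\{d\le R\}$, so its norm is at most $K^2\Lambda^2e^{-\Lambda R}$. Thus \eqref{eq:Q} holds with constants determined by the data.

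Integrating over the unit balls around the points of a chain from (X1), we find
\begin{equation}\label{eq:chain}
 Q^N\ge\bigl(c(R+3)/\Lambda\bigr)^N\qquad\text{on }\{d\le RN\}.
\end{equation}
In particular, $Q^{2N}\ge\kappa_0^N$ on $\{d\le N/\eps\}$, where $\kappa_0=(c(3+1/\eps)/\Lambda)^2$. Let $\eta$ be given by Theorem~\ref{thm:algebra} for $\eps'=\kappa_0\eps/6$ in place of $\eps$. Taking $R=1$ and $N=\max\{1,\lceil d\rceil\}$ in \eqref{eq:chain} gives
\[
 \sum_{j\ge1}\eta^jQ^j\ge\bigl(\eta c(4)/\Lambda\bigr)^{1+d}.
\]
So \eqref{eq:close} holds if we define $M$ by $e^{-M}=\eta c(4)/\Lambda$.

The errors in Theorem~\ref{thm:algebra} are kernels of norm at most $(\eps')^N$. On $\{d\le N/\eps\}$ they are therefore bounded by $(\eps/6)^NQ^{2N}$. Since
\[
 e^{-\eps N/2}-(\eps/6)^N\ge e^{-\eps N}\quad\text{and}\quad e^{\eps N/2}+(\eps/6)^N\le e^{\eps N},
\]
assertion (a) holds with $\kappa=\kappa_0/e$. Assertion (b) follows from $\eps'\le\kappa/2$.
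\end{proof}

\section{Perturbation theorems for semigroups}\label{sec:sg}

\subsection{A qualitative result}
We can now prove the main theorem. It makes no assumption on times $t<1$, so the unperturbed semigroup need only be eventually positive.

\begin{theorem}\label{thm:main}
Let $(Q_t)$ be a kernel semigroup such that the kernels $Q_t$, $t\in[1,2]$, are admissible with common data. For each $\eps\in(0,1)$ there is $M>0$, depending only on $\eps$ and the data, with the following property. If a kernel semigroup $(P_t)$ satisfies
\begin{equation}\label{eq:near}
 |P_t(x,y)-Q_t(x,y)|\le e^{-M(1+d(x,y))}\qquad\text{for }t\in[1,2],
\end{equation}
then \eqref{eq:main} holds and $(P_t)$ is positive in a cone of speed $1/\eps$. In particular, $(P_t)$ is locally eventually positive.
\end{theorem}

\begin{proof}
For $t\ge2$ put $N=\lfloor t/2\rfloor\ge t/4$ and $s=t/(2N)\in[1,2]$. Then $P_t=P_s^{2N}$ and $Q_t=Q_s^{2N}$. Apply Theorem~\ref{thm:kernel} to $P_s$ and $Q_s$, with $\eps/4$ in place of $\eps$. This gives \eqref{eq:main}. It also gives $P_t\ge\kappa^{t/2}$ on $\{d\le t/\eps\}$ and $\|P_t^-\|\le(\kappa/2)^{t/2-1}$, which is positivity in a cone.
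\end{proof}

To apply this to bounded perturbations, we call a $C_0$-semigroup $(e^{tA})$ on $L^2(X)$ \emph{localised} if it has real kernels $Q_t$, $t>0$, and there is $\nu\ge0$ such that
\[
 \sup_{0<t\le T}\bigl(\|e^{tA}\|_M+t^\nu\|e^{Md}Q_t\|_\infty\bigr)<\infty\qquad\text{for all }M,T>0 .
\]

\begin{theorem}\label{thm:bounded}
Let $(e^{tA})$ be localised, and let its kernels $Q_t$, $t\in[1,2]$, be admissible with common data. For each $\eps\in(0,1)$ there are $M,\eta>0$ such that, for every real $B$ with $\|B\|_M\le\eta$, the kernels $P_t$ of $e^{t(A+B)}$ satisfy \eqref{eq:main} and are positive in a cone of speed $1/\eps$.
\end{theorem}

This follows from Theorem~\ref{thm:main} and the next lemma, which is a weighted form of the stability of ultracontractivity; compare \cite[Theorem~1.1]{AM}.

\begin{lemma}\label{lem:dyson}
Let $(e^{tA})$ be localised, $M>0$ and $T\ge2$. There is $C$ such that, for every real $B$ with $\|B\|_M\le1$, the operators $e^{t(A+B)}$, $t\ge1$, form a kernel semigroup $(P_t)$ with
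\[
 |P_t-Q_t|\le C\|B\|_M\,e^{-Md}\qquad\text{for }t\in[1,T].
\]
\end{lemma}

\begin{proof}
The $k$-th term of the Dyson--Phillips series is an integral, over a simplex of volume $t^k/k!$, of products $e^{s_0A}Be^{s_1A}\cdots Be^{s_kA}$ with $\sum s_j=t$. Hence $\|e^{t(A+B)}\|_M<\infty$. Conjugate every factor by $e^\psi$, where $\psi$ is bounded and $M$-Lipschitz. One of the $s_j$ is at least $1/(k+1)$. We estimate the corresponding factor from $L^1$ to $L^\infty$, the factors to its right on $L^1$, and those to its left on $L^\infty$. This gives
\[
 \|e^\psi(e^{t(A+B)}-e^{tA})e^{-\psi}\|_{L^1\to L^\infty}
 \le\sum_{k\ge1}\frac{T^k}{k!}\,C_1^{k+1}(k+1)^\nu\|B\|_M^k\le C\|B\|_M .
\]
By the Dunford--Pettis theorem the kernel $P_t$ exists, and $e^{\psi(x)-\psi(y)}|P_t-Q_t|(x,y)\le C\|B\|_M$. Now take $\psi=M\min\{d(\cdot,z),j\}$, with $j\in\N$ and $z$ in a countable dense set.
\end{proof}

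\begin{example}\label{ex:aronson}
Let $A=\operatorname{div}(a\nabla)+b\cdot\nabla+V$ on $\R^n$, with real bounded measurable coefficients and $a$ uniformly positive definite. For $0<t\le T$ its kernel satisfies Aronson's bounds \cite{Aro}
\[
 C^{-1}t^{-n/2}e^{-C|x-y|^2/t}\le Q_t(x,y)\le Ct^{-n/2}e^{-|x-y|^2/(Ct)} .
\]
The parabolic Harnack inequality \cite{AS} gives $Q_t\le CQ_{2t}$ for $t\in[1,2]$. The constants depend only on $n$, $T$ and the bounds for the coefficients. So Theorem~\ref{thm:bounded} applies. For instance, it covers $Bf=-wf(\cdot+e_1)$ for any real function $w$ with small supremum norm.
\end{example}

The generators of eventually strongly positive matrix semigroups form an open set \cite[Section~4.1]{DG}. The neighbourhood obtained by that argument shrinks with the spectral gap. The following one does not.

\begin{corollary}\label{cor:graph}
For $K\ge1$ and $\eps\in(0,1)$ there are $M,\eta>0$ with the following property. Let $X$ be a connected graph with degrees at most $K$. Let $A$ be a real matrix with $|A(x,x)|\le K$, with $A(x,y)\in[1/K,K]$ for neighbours $x,y$, and with all other entries zero. Then every real matrix $B$ with $\|B\|_M\le\eta$ satisfies
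\[
 e^{t(A+B)}(x,y)>0\qquad\text{for }t\ge\max\{2,\eps\,d(x,y)\}.
\]
If $X$ is finite, all entries are thus strictly positive for $t\ge\max\{2,\eps\operatorname{diam}X\}$.
\end{corollary}

\begin{proof}
We have $\|A\|_M\le K+K^2e^M$, so the semigroup is localised with $\nu=0$. Since $A+KI\ge0$, the exponential series gives $Q_t\ge e^{-2K}I$ and $Q_t\ge e^{-2K}K^{-d}/d!$ for $t\in[1,2]$. Hence \eqref{eq:admissible} holds. All constants in Theorem~\ref{thm:main} and Lemma~\ref{lem:dyson} depend only on $K$ and $\eps$.
\end{proof}

\subsection{A characterisation for periodic operators}
We now prove the converse of Theorem~\ref{thm:necessary}. Here the unperturbed kernel may change sign at every time.

\begin{theorem}\label{thm:periodic}
For a periodic operator $L$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are $M,\eta>0$ such that $-L+B$ generates a weakly locally eventually positive semigroup for every real $B$ with $\|B\|_M\le\eta$.
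\item Conditions \textup{(P1)} and \textup{(P2)} hold.
\item For every $M>0$ there are $\eta,v>0$ such that, for every real $B$ with $\|B\|_M\le\eta$, the semigroup generated by $-L+B$ is positive in a cone of speed $v$.
\end{enumerate}
\end{theorem}

The perturbation $B$ need not be periodic or symmetric. Let $K_t$ be the kernel of $e^{-tL}$. It is continuous and satisfies the classical bound \cite[Chapter~9]{Fr}
\begin{equation}\label{eq:gauss}
 |K_t(x,y)|\le Ct^{-n/(2m)}\exp\bigl(-c(|x-y|^{2m}/t)^{1/(2m-1)}\bigr)\qquad(0<t\le T),
\end{equation}
so the semigroup is localised. We need a local limit theorem with exponential weights. Its proof is the usual Bloch wave argument; compare \cite{OZ}.

\begin{lemma}\label{lem:clt}
Assume \textup{(P1)} and \textup{(P2)}, with $\lambda(0)=0$ and $\int_{\T^n}\phi^2=1$. Then there is a positive definite matrix $H$ such that the Gaussians $g_s(x)=(2\pi)^{-n}\int e^{i\xi\cdot x-sH\xi\cdot\xi}\,d\xi$ satisfy, for every $M>0$,
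\[
 \sup_{s\in[1,2]}\ \sup_{x,y}\ e^{M|x-y|}\Bigl|\frac{\rho^nK_{\rho^2s}(\rho x,\rho y)}{\phi(\rho x)\phi(\rho y)}-g_s(x-y)\Bigr|\longrightarrow0\qquad\text{as }\rho\to\infty .
\]
\end{lemma}

\begin{proof}
The kernel of $e^{-tL(z)}$ is $K_t(z;x,y)=\sum_{l\in\Z^n}e^{-iz\cdot(x-y-l)}K_t(x,y+l)$. By \eqref{eq:gauss} it is an entire function of $z$ with values in $C(\T^n\times\T^n)$. For fixed $\zeta\in\R^n$ and $z=\xi+i\zeta$, Fourier inversion gives
\begin{equation}\label{eq:bloch}
 K_t(x,y)=(2\pi)^{-n}\int_{[-\pi,\pi]^n}e^{iz\cdot(x-y)}K_t(z;x,y)\,d\xi .
\end{equation}
The simple eigenvalue $\lambda(0)$ continues analytically to an eigenvalue $\lambda(z)$ for small $z$ \cite[Chapter~VII]{Ka}. The kernel $\Pi(z)$ of its spectral projection is continuous in $z$ for the supremum norm, and $\Pi(0)=\phi\otimes\phi$. By (P1), $\lambda(z)=Hz\cdot z+O(|z|^3)$ with $H$ positive definite. Hence $\operatorname{Re}\lambda(z)\ge c|\xi|^2-C|\zeta|^2$ for small $z$.

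Fix a small $r>0$. For $\xi\in[-\pi,\pi]^n$ and $\zeta$ small, the spectrum of $e^{-L(z)}$ lies in a fixed disc of radius less than $1$, apart from the eigenvalue $e^{-\lambda(z)}$ when $|\xi|\le r$. This follows from (P1), (P2) and the upper semicontinuity of the spectrum. The Dunford calculus on $C(\T^n)$ therefore gives, uniformly in $x,y,z$ and for $t\ge2$,
\[
 K_t(z;x,y)=\mathbf 1_{\{|\xi|\le r\}}\,e^{-t\lambda(z)}\Pi(z;x,y)+O(e^{-ct}).
\]
Insert this into \eqref{eq:bloch} with $z=z'/\rho$. Here $z'=\xi'+i\zeta'$, and $\zeta'$ is chosen with $|\zeta'|=M$ and $\zeta'\cdot(x-y)=M|x-y|$. Up to an error $O(\rho^ne^{-c\rho^2})$, the quantity $e^{M|x-y|}\rho^nK_{\rho^2s}(\rho x,\rho y)$ equals
\[
 (2\pi)^{-n}\int_{|\xi'|\le r\rho}e^{i\xi'\cdot(x-y)}e^{-s\rho^2\lambda(z'/\rho)}\Pi(z'/\rho;\rho x,\rho y)\,d\xi' .
\]
The integrand is bounded by $Ce^{-c|\xi'|^2}$. By dominated convergence, the difference between this expression and
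\[
 \phi(\rho x)\phi(\rho y)(2\pi)^{-n}\int e^{i\xi'\cdot(x-y)-sHz'\cdot z'}\,d\xi'=\phi(\rho x)\phi(\rho y)\,e^{M|x-y|}g_s(x-y)
\]
tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The implication (iii)$\Rightarrow$(i) is clear, and (i)$\Rightarrow$(ii) is Theorem~\ref{thm:necessary}. Assume (ii), normalise as in Lemma~\ref{lem:clt}, and let $M>0$.

For $\rho\ge1$ equip $\R^n$ with the measure $\phi(\rho x)^2dx$. On this space the kernels $Q_s(x,y)=g_s(x-y)$, $s\in[1,2]$, are admissible with data independent of $\rho$ and $s$, because
\[
 Q_s^2(x,y)\ge(\min\phi)^2g_{2s}(x-y)\ge2^{-n/2}(\min\phi)^2Q_s(x,y).
\]
They need not form a semigroup, but Theorem~\ref{thm:kernel} does not require this. Let $M_1$ be the constant from that theorem for $\eps=1/2$. If $K_t^B$ is the kernel of $e^{t(-L+B)}$, then
\[
 P_s(x,y)=\frac{\rho^nK^B_{\rho^2s}(\rho x,\rho y)}{\phi(\rho x)\phi(\rho y)}
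\]
is a kernel semigroup on the weighted space.

By Lemma~\ref{lem:clt} we can fix $\rho\ge\max\{1,M_1/M\}$ such that $|P_s-Q_s|\le\frac12e^{-M_1(1+d)}$ for $B=0$ and $s\in[1,2]$. Lemma~\ref{lem:dyson} with $T=2\rho^2$ then gives $\eta>0$ such that $|P_s-Q_s|\le e^{-M_1(1+d)}$ whenever $\|B\|_M\le\eta$. As in the proof of Theorem~\ref{thm:main}, Theorem~\ref{thm:kernel} shows that $(P_s)$ is positive in a cone of speed $1/2$. Since $\phi$ is bounded above and below, $(K^B_t)$ is positive in a cone of speed $1/(2\rho)$.
\end{proof}

If $L$ has constant coefficients and symbol $a$, then $L(\xi)$ has the eigenvalues $a(\xi+2\pi l)$, $l\in\Z^n$. Condition (ii) then says that $a(\xi)\ge a(0)+c|\xi|^2$ on $\R^n$. So local eventual positivity is stable for $\Delta^2-\gamma\Delta$ if and only if $\gamma>0$.

\subsection{A quantitative result}
We end with perturbations that raise the order of the operator. For these, scaling determines the speed of the cone.

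\begin{theorem}\label{thm:singular}
Let $L_2$ and $L_{2m}$ be elliptic operators on $\R^n$ of orders $2$ and $2m\ge4$. Assume that their coefficients are real and smooth, and are bounded together with all derivatives. Let $P_t^h$ be the kernel of the semigroup generated by $-(L_2+h^{2m-2}L_{2m})$.
\begin{enumerate}[\upshape(a)]
\item For each $\eps\in(0,1)$ there is $h_\eps>0$ such that, for $0<h\le h_\eps$, the estimate \eqref{eq:main} holds with $P=P^h$ and $Q=P^0$, and $(P^h_t)$ is positive in a cone of speed $1/\eps$.
\item There are $h_0,C>0$ such that, for $0<h\le h_0$,
\[
 P_t^h(x,y)>0\qquad\text{whenever}\qquad t\ge Ch\bigl(h+|x-y|\bigr).
\]
\end{enumerate}
\end{theorem}

By Example~\ref{ex:cone} and scaling, the kernel for $\partial^2-h^2\partial^4$ takes negative values in $\{|x-y|\le Rt/h\}$ once $t/h^2$ is large. So the speed in (b) has the optimal order $1/h$.

\begin{proof}
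(a) By Example~\ref{ex:aronson}, the kernels $P_t^0$, $t\in[1,2]$, are admissible. Let $M$ be given by Theorem~\ref{thm:main}. For $\zeta\in\R^n$ with $|\zeta|=M$ put $\tilde L_j=e^{\zeta\cdot x}L_je^{-\zeta\cdot x}$. These operators are of the same kind as $L_j$. For $\delta=h^{2m-2}\in[0,1]$ let $S_\delta(t)$ be the semigroup generated by $-(\tilde L_2+\delta\tilde L_{2m})$. Its kernel is $e^{\zeta\cdot(x-y)}P_t^h(x,y)$.

G\aa rding's inequality, applied to the two operators separately, gives for every $k\in\Z$
\[
 \operatorname{Re}\langle(\tilde L_2+\delta\tilde L_{2m})u,u\rangle_{H^k}\ge c\|u\|_{H^{k+1}}^2-C_k\|u\|_{H^k}^2,
\]
uniformly in $\delta$ and $\zeta$. So for $t\le2$ the operators $S_\delta(t)$ are uniformly bounded on each $H^k$, and
\[
 t\|S_\delta(t)f\|_{H^{k+1}}^2\le C\int_0^t\|S_\delta(s)f\|_{H^{k+1}}^2\,ds\le C'\|f\|_{H^k}^2 .
\]
By iteration, $S_\delta(t)\colon H^k\to H^l$ is uniformly bounded for $t\in[\frac12,2]$ and all $k,l$. Now let $t\in[1,2]$. In Duhamel's formula
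\[
 S_\delta(t)-S_0(t)=-\delta\int_0^tS_\delta(t-s)\tilde L_{2m}S_0(s)\,ds
\]
one of $s$ and $t-s$ is at least $\frac12$. Hence the left-hand side has norm at most $C\delta$ from $H^{-n}$ to $H^n$. Point masses are uniformly bounded in $H^{-n}$, so optimising over $\zeta$ gives $|P_t^h-P_t^0|\le C\delta e^{-M|x-y|}$. This is \eqref{eq:near} for small $h$.

(b) The number $h_0:=h_{1/2}$ in (a) depends only on $n$, $m$, the ellipticity constants and the bounds for the coefficients and their derivatives. For $h\le h_0$ put $\rho=h/h_0\le1$, and substitute $x=\rho x'$ and $t=\rho^2t'$. The operator becomes $L_2'+h_0^{2m-2}L_{2m}'$, where a coefficient $a(x)$ of order $k$ in $L_j$ is replaced by $\rho^{j-k}a(\rho x')$. The new operators obey the same bounds. By (a) and continuity, the kernel is strictly positive if $t\ge2\rho^2$ and $|x-y|\le2t/\rho$.
\end{proof}

\appendix
\section{Appendix: A coefficient estimate}

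The coefficients in \eqref{eq:expansion} are, up to normalisation, values of Krawtchouk polynomials. We estimate them by means of their three-term recurrence.

\begin{proposition}\label{prop:coefficients}
Let $\alpha\in(0,\frac12]$, $\beta\in(0,1)$, $0<\theta\le\beta^2/10$ and $N\in\N$. The coefficient $c_j$ of $w^j$ in $(\alpha+w)^N(1-\theta\alpha-\theta w)^N$ satisfies
\[
 c_j\ge(1-\theta)^N\Bigl(1-\frac{5\theta}{\beta^2}\Bigr)^N\binom Nj\alpha^{N-j}\qquad\text{for }0\le j\le(1-\beta)N .
\]
\end{proposition}

\begin{proof}
Put $\delta=\theta\alpha/(1-\theta\alpha)\le\theta$ and $g(u)=(1+u)(1-\delta u)$, and write $g^N=\sum_jk_ju^j$. Then $c_j=(1-\theta\alpha)^N\alpha^{N-j}k_j$. Comparing coefficients in $g\,(g^N)'=Ng'g^N$ gives
\[
 (j+1)k_{j+1}=(1-\delta)(N-j)k_j-\delta(2N-j+1)k_{j-1},\qquad k_{-1}=0,\quad k_0=1 .
\]
Let $q=1-5\theta/\beta^2\ge\frac12$. We show by induction that
\[
 k_{j+1}\ge q\,\frac{N-j}{j+1}\,k_j>0\qquad\text{for }0\le j\le(1-\beta)N .
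\]
This is clear for $j=0$. For $j\ge1$ the previous step gives $k_{j-1}\le\frac{2j}{N-j+1}k_j\le\frac2\beta k_j$. Hence
\[
 \delta(2N-j+1)k_{j-1}\le\frac{4\theta N}{\beta}k_j\le\frac{4\theta}{\beta^2}(N-j)k_j,
\]
and the recurrence yields the claim. Thus $k_j\ge q^j\binom Nj\ge q^N\binom Nj$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aro} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.
\bibitem{AS} D.~G. Aronson and J.~Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.
\bibitem{Ar} S.~Arora, Locally eventually positive operator semigroups, \emph{J. Operator Theory} 88 (2022); arXiv:2101.11386.
\bibitem{AM} S.~Arora and J.~Mui, Smoothing of operator semigroups under relatively bounded perturbations, arXiv:2501.18556.
\bibitem{DG} D.~Daners and J.~Gl\"uck, Towards a perturbation theory for eventually positive semigroups, \emph{J. Operator Theory} 79 (2018); arXiv:1703.10108.
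\bibitem{DGK1} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, Eventually positive semigroups of linear operators, \emph{J. Math. Anal. Appl.} 433 (2016), 1561--1593.
\bibitem{DGK2} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, Eventually and asymptotically positive semigroups on Banach lattices, \emph{J. Differential Equations} 261 (2016), 2607--2649.
\bibitem{DGM} D.~Daners, J.~Gl\"uck and J.~Mui, Local uniform convergence and eventual positivity of solutions to biharmonic heat equations, \emph{Differential Integral Equations} 36 (2023).
\bibitem{Da} E.~B. Davies, Pointwise lower bounds on the heat kernels of higher order elliptic operators, \emph{Math. Proc. Cambridge Philos. Soc.} 125 (1999), 105--111.
\bibitem{ER} A.~F.~M. ter Elst and D.~W. Robinson, Local lower bounds on heat kernels, \emph{Positivity} 2 (1998), 123--151.
\bibitem{FGG} A.~Ferrero, F.~Gazzola and H.-Ch. Grunau, Decay and eventual local positivity for biharmonic parabolic equations, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1129--1157.
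\bibitem{FM} D.~G. de Figueiredo and E.~Mitidieri, A maximum principle for an elliptic system and applications to semilinear problems, \emph{SIAM J. Math. Anal.} 17 (1986), 836--849.
\bibitem{Fr} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.
\bibitem{GG} F.~Gazzola and H.-Ch. Grunau, Eventual local positivity for a biharmonic heat equation in $\R^n$, \emph{Discrete Contin. Dyn. Syst. Ser. S} 1 (2008), 83--87.
\bibitem{Gl} J.~Gl\"uck, Evolution equations with eventually positive solutions, \emph{Eur. Math. Soc. Mag.} 123 (2022), 4--11; arXiv:2202.10133.
\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Ku} P.~Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} 53 (2016), 343--414.
\bibitem{OZ} J.~H. Ortega and E.~Zuazua, Large time behavior in $\R^N$ for linear parabolic equations with periodic coefficients, \emph{Asymptot. Anal.} 22 (2000), 51--85.
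\bibitem{RS} E.~Randles and L.~Saloff-Coste, Convolution powers of complex functions on $\Z^d$, \emph{Rev. Mat. Iberoam.} 33 (2017), 1045--1121.
\end{thebibliography}

\end{document}
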